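\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\Wh}{{\rm Wh}}
\newcommand{\sgn}{{\rm sgn}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\OS}{\mathcal{O}_{\rm Spr}}
\newcommand{\Nmax}{\mathcal{N}_{\rm tr}^{\rm max}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\tnu}{{\tilde{\nu}}}
\newcommand{\trho}{\tilde{\rho}}
\newcommand{\tal}{\tilde{\alpha}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\pair}[2]{\left\langle #1, #2 \right\rangle}

\begin{document}

\title[Genericity and nilpotent orbits of theta representations]{On the genericity and the nilpotent orbits of theta representations}
\author{Claude}
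\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the theorems of Gao and Tsai on theta representations of $p$-adic covering groups. Their genericity criterion is obtained for all root systems at once, by factoring one alternating sum over the Weyl group in two ways. Their formulas for the nilpotent orbits attached to covers of $\Sp_{2r}$ and $\GL_r$ are obtained by writing down one nilpotent matrix.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a split connected reductive group over a $p$-adic field $F$ containing the $n$-th roots of unity, where $p\nmid n$, and let $\ol{G}$ be an $n$-fold Brylinski--Deligne cover of $G$. The theta representations $\Theta(\pi^\dag,\nu)$ play for $\ol G$ the role that the trivial representation plays for $G$. Their size grows with $n$, and is measured by the maximal nilpotent orbits occurring in the local character expansion.

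For Kazhdan--Patterson covers of $\GL_r$ these orbits were found by Savin (unpublished) and Cai \cite{Cai}. For odd-fold covers of $\Sp_{2r}$ they were predicted by Friedberg and Ginzburg, see \cite{FG}. Gao and Tsai \cite[Conjecture 2.5]{GT} proposed a formula for both the orbits and their coefficients, for every persistent cover, in terms of the integral Weyl group $W_\tnu$ of a saturation $\tnu$ of $\nu$. They proved a genericity criterion which confirms the formula for generic theta representations \cite[Theorem 3.7]{GT}. They also showed that the formula gives the expected partitions for $\Sp_{2r}$ and $\GL_r$ \cite[Theorems 4.1 and 4.3]{GT}.

The predicted orbit has since been computed in the other types by Gao, Liu and Tsai \cite{GLT}, see also \cite{GLLS}. For large $p$, Karasiewicz, Okada and Wang \cite{KOW} proved that it is the geometric wavefront set, by an argument whose last step is case by case. Gao and Wang \cite{GW}, also for large $p$, confirmed the formula for the coefficients for certain covers and noted that it needs modification in general. Karasiewicz \cite{Kar} recently gave a short proof that free Weyl orbits produce Whittaker functionals. His result does not involve $W_\tnu$.

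\subsection{Main result}
Our purpose is to give simpler proofs of the three theorems of \cite{GT} just mentioned, under their original hypotheses.
\begin{enumerate}
\item[(i)] In \S\ref{S:gen} we prove the genericity criterion, Theorem \ref{T:gen}. The proof in \cite{GT} classifies the covers for which saturation changes the roots, compares two sets of rational numbers in each Dynkin type, and ends with an estimate in an alcove. All three steps are replaced here by the Weyl denominator formula, applied to the single sum
$$\sum_{w\in W}\varepsilon_W(w)\,e^{2\pi i\pair{\trho}{w\lambda}}.$$
No classification is used.
\item[(ii)] In \S\ref{S:cl} we determine the orbits for $\Sp_{2r}$ and $\GL_r$, see Theorems \ref{T:Sp} and \ref{T:GL}. For $\Sp_{2r}$, the proof in \cite{GT} computes a root subsystem, a bipartition and a Lusztig symbol in each of four cases. We compute none of these. The orbit is a Richardson orbit on which $x^n=0$, and one explicit element shows that it is the largest orbit with $x^n=0$.
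\end{enumerate}
From the representation theory of $\ol G$ we quote the same results as \cite{GT} does. Section 5 of \cite{GT} recapitulates known results over archimedean fields, and is not treated here.

The tools are classical. Reading an alternating sum as a Weyl denominator in either of its two variables is the device behind Weyl's dimension formula. It is also familiar from the study of characters at elements of finite order, see Kostant \cite{Kos} and Prasad \cite{Pra}. We have not seen it applied to the criterion in (i). As for (ii), the Richardson orbit attached to the integral roots of $\rho/n$, and its partition, are known from work on support varieties \cite{CLNP, BNPP}. We do not use those results. Our explicit element is of the kind given by the line diagrams of \cite{BHRR, Bau}.

For integers $a$ and $b$, we write $[a,b]$ for the set of integers $k$ with $a\le k\le b$.

\section{The conjectural formula for $\Theta(\pi^\dag,\nu)$}

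\subsection{Theta representations}
We keep the notation of \cite{GT}. Thus $(X,\Phi,\Delta;\,Y,\Phi^\vee,\Delta^\vee)$ is the based root datum of $G$, and $W$ is the Weyl group, with reflections $w_\alpha$ and sign character $\varepsilon_W$. The half sums of the positive roots and of the positive coroots are $\rho$ and $\rho^\vee$. The cover comes with a $W$-invariant quadratic form $Q:Y\to\Z$, with bilinear form $B_Q$. It determines the $W$-stable lattice
$$Y_{Q,n}=\{y\in Y:\ B_Q(y,Y)\subset n\Z\}.$$
Put $n_\alpha=n/\gcd(n,Q(\alpha^\vee))$. The vectors $n_\alpha\alpha^\vee$ are the roots of the dual group of $\ol G$, and they span a sublattice $Y_{Q,n}^{sc}\subset Y_{Q,n}$. Define $\tilde n_\alpha\ge1$ by
$$\Z\alpha^\vee\cap Y_{Q,n}=\Z\,\tilde n_\alpha\alpha^\vee,$$
and set
$$\tal=\alpha/\tilde n_\alpha,\qquad \tal^\vee=\tilde n_\alpha\alpha^\vee.$$

An element $\nu\in X\otimes\R$ is \emph{exceptional} if $\pair{\nu}{n_\alpha\alpha^\vee}=1$ for all $\alpha\in\Delta$. A \emph{saturation} of $\nu$ is any $\tnu\in X\otimes \R$ with $\pair{\tnu}{\tal^\vee}=1$ for all $\alpha\in\Delta$. Given an exceptional $\nu$ and a distinguished genuine representation $\pi^\dag$ of the covering torus, the theta representation $\Theta(\pi^\dag,\nu)$ is the Langlands quotient of the principal series induced from the twist of $\pi^\dag$ by $\nu$.

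\subsection{Persistent covers}
The twisted action $w[y]=w(y-\rho^\vee)+\rho^\vee$ of $W$ on $Y$ descends to $Y/Y_{Q,n}^{sc}$ and to
$$\sX_{Q,n}=Y/Y_{Q,n}.$$
Orbits and stabilizers in these quotients always refer to this action, and $\sigma^\sX$ denotes the permutation representation of $W$ on $\sX_{Q,n}$. The cover is \emph{persistent} if each $y\in Y$ has the same stabilizer in the two quotients.

We need one standard fact. If $R$ is a root system with Weyl group $W$, and $v$ is a vector of the ambient space, then
\begin{equation}\label{E:refl}
\{w\in W:\ wv-v\in\Z R\}\ \text{ is generated by the reflections it contains.}
\end{equation}
Indeed, this group is the image in $W$ of the stabilizer of $v$ in the affine Weyl group $\Z R\rtimes W$, and that stabilizer is generated by affine reflections \cite[V, \S3.3 and VI, \S2.1]{Bou}.

\subsection{The orbit and its coefficient}
For any $\xi\in X\otimes\R$ put
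$$W_\xi=\{w\in W:\ w\xi-\xi\in\Z\Phi\},\qquad \Phi_\xi=\{\alpha\in\Phi:\ \pair{\xi}{\alpha^\vee}\in\Z\}.$$
By \eqref{E:refl}, $W_\xi$ is the Weyl group of $\Phi_\xi$. Let $\varepsilon_\xi$ be its sign character. The Macdonald representation $j_{W_\xi}^W(\varepsilon_\xi)$ is the $W$-module generated by the product of the positive roots of $\Phi_\xi$. The Springer correspondence attaches to each irreducible representation $\sigma$ of $W$ a nilpotent orbit $\OS(\sigma)$ over $\ol F$. It is normalized so that the trivial representation gives the regular orbit.

Let $c_\cO$ be the coefficients in the local character expansion of $\Theta=\Theta(\pi^\dag,\nu)$, and let $\Nmax(\Theta)$ be the set of maximal orbits with $c_\cO\ne0$ (see \S\ref{S:rmk} for a comment on the order). For a persistent cover, the formula of Gao and Tsai for an orbit $\cO\in\Nmax(\Theta)$ reads
\begin{equation}\label{E:conj}
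\cO\otimes\ol F=\OS\big(j_{W_\tnu}^W(\varepsilon_\tnu)\big),\qquad
c_\cO=\pair{j_{W_\tnu}^W(\varepsilon_\tnu)}{\varepsilon_W\otimes\sigma^\sX}_W.
\end{equation}

Fix an additive character $\psi$ of $F$ of conductor $O_F$. Let $\Wh_\psi(\Theta)$ be the space of $\psi$-Whittaker functionals, and call $\Theta$ \emph{$\psi$-generic} if this space is nonzero. If $\ol G$ is persistent and $\Theta$ is unramified, then by \cite[Proposition 6.2]{Gao}
\begin{equation}\label{E:Wh}
\dim\Wh_\psi(\Theta)=\pair{\varepsilon_W}{\sigma^\sX}_W.
\end{equation}
Together with the character used in the Fourier transform, $\psi$ determines a regular nilpotent $F$-orbit $\cO_\psi$. For $\psi$-generic $\Theta$, the theorem of M\oe glin and Waldspurger \cite{MW, Var}, extended to covers in \cite{Pat}, gives
\begin{equation}\label{E:MW}
c_{\cO_\psi}=\dim\Wh_\psi(\Theta).
\end{equation}

\section{The generic case}\label{S:gen}

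We first check that the $\tal$ form a root system, and that this system detects the free orbits in $\sX_{Q,n}$.

\begin{lm}\label{L:root}
The set $\tilde\Phi=\{\tal:\alpha\in\Phi\}$ is a reduced root system with coroots $\tal^\vee$ and Weyl group $W$. The vector $\trho=\frac12\sum_{\alpha>0}\tal$ satisfies $\pair{\trho}{\alpha^\vee}=\pair{\tnu}{\alpha^\vee}$ for all $\alpha\in\Phi$.
\end{lm}
\begin{proof}
Since $Y_{Q,n}$ is $W$-stable, so is $\tilde\Phi$, and the pair $(\tal,\tal^\vee)$ defines the reflection $w_\alpha$. For $z\in Y_{Q,n}$ we have
$$\pair{\alpha}{z}\alpha^\vee=z-w_\alpha z\in Y_{Q,n},$$
whence $\pair{\tal}{z}\in\Z$. Taking $z=\tilde\beta^\vee$ shows that $\tilde\Phi$ is a root system. Its roots are positive multiples of those of $\Phi$, so it is reduced and its simple roots are the $\tal$ with $\alpha\in\Delta$. Thus $\trho$ and $\tnu$ both take the value $1$ on its simple coroots, and therefore agree on $\Phi^\vee$.
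\end{proof}

\begin{lm}\label{L:free}
Let $\ol G$ be persistent. The orbit of $y\in Y$ in $\sX_{Q,n}$ is free if and only if $\pair{\tal}{y-\rho^\vee}\notin\Z$ for all $\alpha\in\Phi$. The number of free orbits is $\pair{\varepsilon_W}{\sigma^\sX}_W$.
\end{lm}
\begin{proof}
Put $\lambda=y-\rho^\vee$, so that $\pair{\alpha}{\lambda}\in\Z$ for every root $\alpha$. By persistence the stabilizer of $y$ is $\{w:w\lambda-\lambda\in Y_{Q,n}^{sc}\}$, which is generated by reflections by \eqref{E:refl}. Since $w_\alpha[y]-y=-\pair{\alpha}{\lambda}\alpha^\vee$, the reflection $w_\alpha$ fixes $y$ in $\sX_{Q,n}$ exactly when $\tilde n_\alpha$ divides $\pair{\alpha}{\lambda}$. This is the first assertion. By Frobenius reciprocity, $\pair{\varepsilon_W}{\sigma^\sX}_W$ counts the orbits whose stabilizers lie in the kernel of $\varepsilon_W$. Such a stabilizer contains no reflection, so it is trivial.
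\end{proof}

\begin{thm}[{\cite[Theorem 3.7]{GT}}]\label{T:gen}
Let $\Theta=\Theta(\pi^\dag,\nu)$ be an unramified theta representation of a tame persistent cover $\ol G$, and let $\tnu$ be a saturation of $\nu$. These four conditions are equivalent:
\begin{enumerate}
\item[(i)] $W_\tnu=\{1\}$;
\item[(ii)] $2\rho^\vee$ has a free orbit in $\sX_{Q,n}$;
\item[(iii)] $0$ has a free orbit in $\sX_{Q,n}$;
\item[(iv)] $\sX_{Q,n}$ contains a free orbit, that is, $\pair{\varepsilon_W}{\sigma^\sX}_W\ge1$.
\end{enumerate}
They hold exactly when $\Theta$ is $\psi$-generic. In that case $\cO_\psi$ lies in $\Nmax(\Theta)$ and satisfies both equalities in \eqref{E:conj}.
\end{thm}
\begin{proof}
For $\lambda\in Y\otimes\R$ put
$$A(\lambda)=\sum_{w\in W}\varepsilon_W(w)\,e^{2\pi i\pair{w\trho}{\lambda}}
=\sum_{w\in W}\varepsilon_W(w)\,e^{2\pi i\pair{\trho}{w\lambda}}.$$
The Weyl denominator formula \cite[VI, \S3.3]{Bou} states that
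$$\sum_{w}\varepsilon_W(w)\,e^{w\rho_R}=\prod_{\beta\in R^+}\big(e^{\beta/2}-e^{-\beta/2}\big)$$
for a reduced root system $R$ with half sum of positive roots $\rho_R$. Apply it with $R=\tilde\Phi$ to the first expression for $A$, and with $R=\Phi^\vee$ to the second. In view of Lemma \ref{L:root}, we get
\begin{align}
A(\lambda)&=\prod_{\alpha>0}2i\sin\big(\pi\pair{\tal}{\lambda}\big) &&(\lambda\in Y\otimes\R),\label{E:A1}\\
A(t\rho^\vee)&=\prod_{\alpha>0}2i\sin\big(\pi t\pair{\tnu}{\alpha^\vee}\big) &&(t\in\R).\label{E:A2}
\end{align}
By \eqref{E:A1} and Lemma \ref{L:free}, the orbit of $y\in Y$ is free if and only if $A(y-\rho^\vee)\neq0$.

If (i) holds, then no $\pair{\tnu}{\alpha^\vee}$ is an integer, so $A(\pm\rho^\vee)\ne0$ by \eqref{E:A2}. This gives (ii) and (iii), each of which implies (iv).

If (i) fails, then $\pair{\trho}{\alpha^\vee}\in\Z$ for some root $\alpha$. For every $\lambda\in Y-\rho^\vee$ and $w\in W$ we then have
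$$\pair{\trho}{w\lambda}-\pair{\trho}{w_\alpha w\lambda}=\pair{\trho}{\alpha^\vee}\pair{w^{-1}\alpha}{\lambda}\in\Z.$$
So the terms indexed by $w$ and $w_\alpha w$ cancel in the second expression for $A(\lambda)$. Hence $A$ vanishes on $Y-\rho^\vee$, and (iv) fails. The four conditions are therefore equivalent.

By \eqref{E:Wh}, condition (iv) says that $\Theta$ is $\psi$-generic. Assume this. Then $W_\tnu=\{1\}$, so $j_{W_\tnu}^W(\varepsilon_\tnu)$ is the trivial representation, and its Springer orbit is the regular orbit $\cO_\psi\otimes\ol F$. By \eqref{E:MW} and \eqref{E:Wh},
$$c_{\cO_\psi}=\pair{\varepsilon_W}{\sigma^\sX}_W=\pair{j_{W_\tnu}^W(\varepsilon_\tnu)}{\varepsilon_W\otimes\sigma^\sX}_W.$$
This number is nonzero and $\cO_\psi$ is regular, so $\cO_\psi\in\Nmax(\Theta)$.
\end{proof}

\section{The orbits for $\ol{\Sp}_{2r}$ and $\ol{\GL}_r$}\label{S:cl}

In this section $\ol G$ is one of the following:
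\begin{enumerate}
\item[--] the cover of $\Sp_{2r}$ of odd degree $n$, with $Q=1$ on the short coroots;
\item[--] a Kazhdan--Patterson cover of $\GL_r$ of any degree $n$, so that $Q=-1$ on the coroots.
\end{enumerate}
In both cases $B_Q(\alpha^\vee,y)=Q(\alpha^\vee)\pair{\alpha}{y}$ is prime to $n$ for some $y\in Y$. Hence $\tilde n_\alpha=n_\alpha=n$ for all $\alpha$. An exceptional $\nu$ is thus its own saturation, and it agrees with $\rho/n$ on the coroots.

We work in the Lie algebra $\mathfrak g$ of $G$ over $\ol F$. Nilpotent orbits are identified with their Jordan types, and the closure order is the dominance order on partitions. The types occurring in $\mathfrak{sp}_{2r}$ are the \emph{symplectic} partitions, in which each odd part has even multiplicity. The \emph{collapse} $\kappa_\Sp$ of a partition $\kappa$ of $2r$ is the largest symplectic partition dominated by $\kappa$. See \cite[Chapters 5 and 6]{CM}.

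We use one general property of the Springer correspondence, its compatibility with induction of orbits \cite{LS}, and only for the zero orbit. It reads as follows. Let $\mathfrak m\oplus\mathfrak u$ be a parabolic subalgebra of $\mathfrak g$ with nilradical $\mathfrak u$, and let $W_{\mathfrak m}$ be the Weyl group of $\mathfrak m$, with sign character $\varepsilon$. Then
\begin{equation}\label{E:LS}
\OS\big(j_{W_{\mathfrak m}}^W(\varepsilon)\big)\cap\mathfrak u\ \text{ is dense in }\mathfrak u.
\end{equation}

Index a weight basis $(v_i)_{i\in I}$ of the standard representation by
$$I=[1,r]\ \text{ for }\GL_r,\qquad I=[-r,-1]\cup[1,r]\ \text{ for }\Sp_{2r}.$$
For $\Sp_{2r}$ the form is given by $(v_i,v_{-i})=\sgn(i)$, all other pairings being zero. If $e_i$ is the weight of $v_i$, the roots are the $e_i-e_j$ with $i\ne j$, and we take those with $i>j$ to be positive. Call a subset of $I$ a \emph{chain} if its elements are distinct modulo $n$.

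\begin{lm}\label{L:chain}
Let $\lambda$ be the partition of $\OS(j_{W_\nu}^W(\varepsilon_\nu))$.
\begin{enumerate}
\item[(a)] Every part of $\lambda$ is at most $n$.
\item[(b)] Suppose that $I$ is a disjoint union of chains which, in the symplectic case, are permuted by $i\mapsto-i$. Then $\lambda$ dominates the partition formed by the sizes of these chains.
\end{enumerate}
\end{lm}
\begin{proof}
The value of $\rho$ on the coroot of $e_i-e_j$ is $i-j$, except for the long roots of $\Sp_{2r}$, where it is $(i-j)/2$. As $n$ is odd for $\Sp_{2r}$, in all cases
$$e_i-e_j\in\Phi_\nu\iff i\equiv j \pmod n.$$
Let $d(i)$ be the residue of $i$ modulo $n$ with $-n/2<d(i)\le n/2$. For odd $n$ we have $d(-i)=-d(i)$, so the operator $h:v_i\mapsto d(i)v_i$ lies in $\mathfrak g$. Its centralizer $\mathfrak m$ is a Levi subalgebra with root system $\Phi_\nu$. The positive eigenspaces of ${\rm ad}\,h$ add up to the nilradical
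$$\mathfrak u=\big\{x\in\mathfrak g:\ xv_i\in{\rm span}\{v_j: d(j)>d(i)\}\text{ for all }i\in I\big\}$$
of a parabolic subalgebra $\mathfrak m\oplus\mathfrak u$. By \eqref{E:LS}, $\lambda$ is the Jordan type of some element of $\mathfrak u$, and it dominates the Jordan type of every element of $\mathfrak u$. Since $d$ takes at most $n$ values, $x^n=0$ on $\mathfrak u$. This proves (a).

For (b), order each chain by increasing $d$, and let $i^+$ be the successor of $i$ in its chain. Define
$$xv_i=\sgn(i^+)\,v_{i^+},$$
with $xv_i=0$ if $i$ is last in its chain. The Jordan blocks of $x$ are given by the chains, and $x$ raises $d$. It only remains to see that $x\in\mathfrak g$ in the symplectic case, that is, that $(xv_i,v_j)$ is symmetric in $i$ and $j$. This number is $1$ if $i^+=-j$, and $0$ otherwise. Negation permutes the chains and reverses their order, so $i^+=-j$ if and only if $j^+=-i$.
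\end{proof}

\begin{thm}[{\cite[Theorem 4.1]{GT}}]\label{T:Sp}
For the cover of $\Sp_{2r}$ of odd degree $n$, write $2r=qn+t$ with $0\le t<n$. Then
$$\OS\big(j_{W_\nu}^W(\varepsilon_\nu)\big)=(n^q\,t)_\Sp.$$
In other words, the orbit in \eqref{E:conj} is the one predicted by Friedberg and Ginzburg.
\end{thm}
\begin{proof}
Write $n=2m+1$ and $r=an+b$ with $0\le b\le 2m$, and put $c=\min(b,m)$. Cut $[b+1,r]$ into $a$ intervals of $n$ consecutive integers. These intervals, their negatives, and the two possibly empty sets
$$\{i:\ 0<|i|\le c\},\qquad\{i:\ c<|i|\le b\}$$
partition $I$. They are all chains: the last two lie in $\{0<|i|\le m\}$ and $\{m<|i|\le 2m\}$ respectively, and each of these represents every nonzero residue once. By Lemma \ref{L:chain}(b), $\lambda$ dominates the symplectic partition
$$\mu=(n^{2a},\ 2c,\ 2b-2c).$$

Now let $\kappa$ be any symplectic partition of $2r$ with parts at most $n$. The part $n$ has even multiplicity and $(2a+2)n>2r$, so $\kappa_{2a+1}\le 2m$. Hence $\kappa_1+\dots+\kappa_s$ is at most $sn$ for $s\le2a$, at most $\min(2an+2m,2r)=2an+2c$ for $s=2a+1$, and at most $2r$ for larger $s$. These bounds are the partial sums of $\mu$. So $\mu$ is the largest symplectic partition of $2r$ with parts at most $n$, and $\lambda=\mu$ by Lemma \ref{L:chain}(a). Finally, a partition of $2r$ has parts at most $n$ if and only if it is dominated by $(n^q\,t)$. Thus $\mu=(n^q\,t)_\Sp$.
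\end{proof}

\begin{thm}[{\cite[Theorem 4.3]{GT}}]\label{T:GL}
For an $n$-fold Kazhdan--Patterson cover of $\GL_r$, write $r=qn+t$ with $0\le t<n$. Then
$$\OS\big(j_{W_\nu}^W(\varepsilon_\nu)\big)=(n^q\,t),$$
and the first equality in \eqref{E:conj} holds.
\end{thm}
\begin{proof}
Cut $[1,r]$ into $q$ intervals of size $n$ and one of size $t$. Lemma \ref{L:chain}(b) gives $\lambda\ge(n^q\,t)$, and Lemma \ref{L:chain}(a) gives the reverse inequality. The last assertion follows because $\Nmax(\Theta)=\{(n^q\,t)\}$ by \cite[Theorem 1.2]{Cai}.
\end{proof}

\section{Some remarks}\label{S:rmk}

The type-by-type computations in \cite[\S3]{GT} serve to show that the numbers $\pair{\tnu}{\alpha^\vee}$ and the numbers $\pair{\tal}{\rho^\vee}$, for $\alpha>0$, form the same set. We did not need this, but it follows from \eqref{E:A1} and \eqref{E:A2}, even with multiplicities. Indeed,
$$\prod_{\alpha>0}\sin\big(\pi t\pair{\tnu}{\alpha^\vee}\big)=\prod_{\alpha>0}\sin\big(\pi t\pair{\tal}{\rho^\vee}\big)\qquad(t\in\R),$$
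and all the numbers in question are positive. Comparing the smallest positive zeros shows that the two families have the same largest member. One cancels the corresponding factor and repeats.

Nilpotent $F$-orbits can be ordered by $p$-adic closure or by Zariski closure, and the resulting wavefront sets differ in general \cite{Tsa}. A regular orbit is maximal for both orders. So Theorem \ref{T:gen}, which like \cite[Theorem 3.7]{GT} establishes \eqref{E:conj} for the orbit $\cO_\psi$, holds with either convention. For the Zariski order, the nonvanishing of $c_{\cO_\psi}$ forces every maximal orbit to be regular. For $\psi$-generic $\Theta$ we therefore have the equality of sets
$$\Nmax(\Theta)\otimes\ol F=\big\{\OS\big(j_{W_\tnu}^W(\varepsilon_\tnu)\big)\big\}.$$
This is the sense in which we read the passage from genericity to this equality in \cite[\S3]{GT}, and it is the statement about geometric wavefront sets studied in \cite{KOW, GW}. We make no claim about non-regular orbits that might be maximal only for the $p$-adic order.

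\begin{thebibliography}{BHRR}

\bibitem[Bau]{Bau} K. Baur, \emph{Richardson elements for classical Lie algebras}, J. Algebra \textbf{297} (2006).

\bibitem[BNPP]{BNPP} C. Bendel, D. Nakano, B. Parshall and C. Pillen, \emph{Cohomology for quantum groups via the geometry of the nullcone}, Mem. Amer. Math. Soc. \textbf{229} (2014), arXiv:1102.3639.

\bibitem[Bou]{Bou} N. Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitres IV--VI}, Hermann, Paris, 1968.

\bibitem[BHRR]{BHRR} T. Br\"ustle, L. Hille, C. M. Ringel and G. R\"ohrle, \emph{The $\Delta$-filtered modules without self-extensions for the Auslander algebra of $k[T]/\langle T^n\rangle$}, Algebr. Represent. Theory \textbf{2} (1999).

\bibitem[Cai]{Cai} Y. Cai, \emph{Fourier coefficients for theta representations on covers of general linear groups}, Trans. Amer. Math. Soc. \textbf{371} (2019), arXiv:1602.06614.

\bibitem[CLNP]{CLNP} J. Carlson, Z. Lin, D. Nakano and B. Parshall, \emph{The restricted nullcone}, Contemp. Math. \textbf{325} (2003).

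\bibitem[CM]{CM} D. Collingwood and W. McGovern, \emph{Nilpotent orbits in semisimple Lie algebras}, Van Nostrand Reinhold, New York, 1993.

\bibitem[FG]{FG} S. Friedberg and D. Ginzburg, \emph{Classical theta lifts for higher metaplectic covering groups}, Geom. Funct. Anal. \textbf{30} (2020).

\bibitem[Gao]{Gao} F. Gao, \emph{Kazhdan--Lusztig representations and Whittaker space of some genuine representations}, Math. Ann. \textbf{376} (2020), arXiv:1903.06069.

\bibitem[GLLS]{GLLS} F. Gao, B. Liu, C.-H. Lo and F. Shahidi, \emph{Covering Barbasch--Vogan duality and wavefront sets of genuine representations}, arXiv:2511.14750.

\bibitem[GLT]{GLT} F. Gao, B. Liu and W.-Y. Tsai, \emph{Quasi-admissible, raisable nilpotent orbits, and theta representations}, Sci. China Math. \textbf{68} (2025), 2031--2070.

\bibitem[GT]{GT} F. Gao and W.-Y. Tsai, \emph{On the wavefront sets associated with theta representations}, Math. Z. \textbf{301} (2022). Numbering follows arXiv:2008.03630.

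\bibitem[GW]{GW} F. Gao and R. Wang, \emph{Geometric wavefront sets of genuine Iwahori-spherical representations}, arXiv:2601.15670.

\bibitem[Kar]{Kar} E. Karasiewicz, \emph{High degree covers and genericity}, arXiv:2611.13988.

\bibitem[KOW]{KOW} E. Karasiewicz, E. Okada and R. Wang, \emph{The stable wave front set of theta representations}, arXiv:2411.02073.

\bibitem[Kos]{Kos} B. Kostant, \emph{On Macdonald's $\eta$-function formula, the Laplacian and generalized exponents}, Adv. Math. \textbf{20} (1976).

\bibitem[LS]{LS} G. Lusztig and N. Spaltenstein, \emph{Induced unipotent classes}, J. London Math. Soc. (2) \textbf{19} (1979).

\bibitem[MW]{MW} C. M\oe glin and J.-L. Waldspurger, \emph{Mod\`eles de Whittaker d\'eg\'en\'er\'es pour des groupes $p$-adiques}, Math. Z. \textbf{196} (1987).

\bibitem[Pat]{Pat} S. P. Patel, \emph{A theorem of M\oe glin and Waldspurger for covering groups}, Pacific J. Math. \textbf{273} (2015).

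\bibitem[Pra]{Pra} D. Prasad, \emph{Half the sum of positive roots, the Coxeter element, and a theorem of Kostant}, Forum Math. \textbf{28} (2016), arXiv:1402.5504.

\bibitem[Tsa]{Tsa} C.-C. Tsai, \emph{On two definitions of wave-front sets for $p$-adic groups}, arXiv:2306.09536.

\bibitem[Var]{Var} S. Varma, \emph{On a result of Moeglin and Waldspurger in residual characteristic 2}, Math. Z. \textbf{277} (2014).

\end{thebibliography}

\end{document}
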